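\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}

\title{M\"obius sums twisted by characters of large modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banks and Shparlinski bounded $M(x,\chi)=\sum_{n\le x}\mu(n)\chi(n)$ for primitive
characters of powerful modulus $q$ with $\log q\le(\log x)^{3/2+o(1)}$.
Starting from the recently proved Riemann hypothesis for Dirichlet
$L$-functions, we treat all moduli and all lengths. For $x\le q$ and
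nonprincipal $\chi$, the sum agrees with its part over the $y$-smooth numbers,
up to a small multiple of their count, once $y$ exceeds a large multiple of
$\log^2q$. This threshold is best possible for $x=\sqrt q$, and the result also
sharpens a theorem of Granville and Soundararajan on character sums.
A complementary lower bound gives the exact range of cancellation for powerful
moduli and, for $x\le\sqrt q$, the exponent of the saving to within a factor
$2+o(1)$. For $x\ge q$ we bound the sums individually and on average over $\chi$.
\end{abstract}

\maketitle

\section{Introduction}

The M\"obius function is expected to be orthogonal to every sequence of simple
structure, and Dirichlet characters are the first test of this expectation.
For a character $\chi$ modulo $q$, let
$$
M(x,\chi)=\sum_{n\le x}\mu(n)\chi(n),\qquad
\psi(x,\chi)=\sum_{n\le x}\Lambda(n)\chi(n).
$$
Green~\cite{Green} used an estimate for $M(x,\chi)$ with $q$ a power of two in
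his work on bounded depth circuits. Banks and Shparlinski~\cite{BS} strengthened
it for primitive characters whose modulus is a product of high and comparable
powers of fixed primes. When
\begin{equation}\label{eq:regime}
\log q=(\log x)^{\nu+o(1)},
\end{equation}
their main theorem bounds both sums by $x\exp(-(\log x)^{\beta(\nu)+o(1)})$, where
$$
\beta(\nu)=\min\{\max\{4/7,(1+\nu)/2\},\,1-2\nu/3\}\le5/7.
$$
Nothing is saved for $\nu>3/2$.

The subject changed in 2026. A fixed zero-free half-plane~\cite{OAI} was followed
by the result below, whose proof has been formally verified~\cite{Alp};
see~\cite[Theorem~1.1]{Banks} for an exposition.

\begin{theorem}[Alp\"oge, with Claude]\label{thm:GRH}
For every Dirichlet character $\chi$, all zeros of $L(s,\chi)$ with
$0<\Re s<1$ satisfy $\Re s=\frac12$.
\end{theorem}

We use this theorem freely. As it is very recent, the reader may prefer to view
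our upper bounds as consequences of the Generalized Riemann Hypothesis (GRH).
In either case, the results to be improved are those previously known under GRH.
The classical ones, for nonprincipal $\chi$, are
\begin{equation}\label{eq:classical}
M(x,\chi)\ll_\varepsilon x^{1/2}(qx)^{\varepsilon},\quad
\psi(x,\chi)\ll\sqrt x\log x\log qx,\quad
\sum_{p\le x}\chi(p)\ll\sqrt x\log qx;
\end{equation}
see~\cite[Chapter~13]{MV}. There are two lines of finer results.

For $x\le q$, the closest work is that of Granville and
Soundararajan~\cite[Theorem~2]{GS} on the sums $\sum_{n\le x}\chi(n)$; their
method also applies to $\mu\chi$. Let $\Psi(x,y)$ count the $y$-smooth integers
$n\le x$. They show that the sum equals its $y$-smooth part up to
$O(\Psi(x,y)(\log\log q)^{-2})$ when
\begin{equation}\label{eq:GS}
y\ge\log^2q\,\log^2x\,(\log\log q)^5,
\end{equation}
and that it is $O(\Psi(x,\log^2q\,(\log\log q)^{20}))$. They conjecture that
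$y=(\log q+\log^2x)(\log\log q)^{O(1)}$ suffices for such an approximation.

For large $x$, Soundararajan's bound~\cite{Sound} for the untwisted sum was
refined in~\cite{BR,BF}, and most recently Bui, Florea and Heycock~\cite{BFH}
obtained
\begin{equation}\label{eq:BFH}
\sum_{n\le x}\mu(n)\ll\sqrt x\exp\big(C\sqrt{\log x/\log\log x}\,\big).
\end{equation}
Soundararajan's method was extended to characters and progressions by Halupczok
and Suger~\cite{HS} and by Ye~\cite{Ye}. Ye bounds the sum of $\mu$ over any
progression by $\sqrt x\exp(\sqrt{\log x}\,(\log\log x)^{O(1)})$.

Our concern is the dependence on $q$. We obtain
\begin{itemize}
\item an asymptotic formula for $x\le q$ with the threshold $y\gg\log^2q$ in place
of~\eqref{eq:GS};
\item a lower bound that identifies the exact range of cancellation;
\item bounds for $x\ge q$ that are uniform in $q$ and, on average over $\chi$,
lose only a power of $\log x$ when $q\ge x^\varepsilon$.
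\end{itemize}
For $\psi(x,\chi)$ the bound~\eqref{eq:classical} already supersedes~\cite{BS},
and we do not improve it.

\section{Main results}

The letter $p$ denotes a prime, and $P(n)$ is the largest prime factor of $n$,
with $P(1)=1$. The letters $C$ and $c$ denote positive constants that may change
from line to line. These and all implied constants are absolute unless we say
otherwise.

\begin{theorem}\label{thm:short}
There is an absolute constant $C_0$ with the following property. If $\chi$ is a
nonprincipal character modulo $q$, $2\le x\le q$ and $y\ge C_0\log^2q$, then
$$
M(x,\chi)=\sum_{\substack{n\le x\\P(n)\le y}}\mu(n)\chi(n)
+O\bigg(\Psi(x,y)\Big(\frac{\log^2q}{y}\Big)^{1/4}\bigg).
$$
In particular, $M(x,\chi)\ll\Psi(x,C_0\log^2q)$. Both statements remain true if
$\mu$ is replaced by the constant function $1$.
\end{theorem}

Thus the error term of~\cite{GS} is reached at $y=\log^2q\,(\log\log q)^8$, with
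no factor $\log^2x$. For $x\ge q^\varepsilon$ this is the size of $y$
conjectured there. The factor $(\log\log q)^{20}$ in their upper bound is
removed altogether.

We turn to lower bounds. Call $q$ \emph{powerful} if $p^2\mid q$ whenever
$p\mid q$, and let $\fq=\prod_{p\mid q}p$ be its core. The moduli of~\cite{BS}
are powerful, and the constants there depend on $\fq$. Write $M_q^*(x)$ for the
maximum of $|M(x,\chi)|$ over the primitive characters modulo $q$.

\begin{theorem}\label{thm:lower}
Let $0<\varepsilon<\frac12$, and let $q$ be powerful and sufficiently large in
terms of $\fq$ and $\varepsilon$. With constants depending only on $\fq$ and
$\varepsilon$, we have
\begin{alignat}{2}
M_q^*(x)&\gg\Psi(x,c\log q)\qquad&&
\big(2\le x\le\exp((\log q)^{1/2-\varepsilon})\big),\label{eq:low1}\\
M_q^*(x)&\gg\sqrt x&&(2\le x\le\sqrt q\,).\label{eq:low2}
\end{alignat}
\end{theorem}

\begin{remark}
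Rankin's bound with exponent $\frac12-1/\log y$ gives
$$
\Psi(x,y)\le\sqrt x\exp\big((C\sqrt y-\log x)/\log y\big).
$$
Hence $\Psi(\sqrt q,c\log^2q)=o(q^{1/4})$ for small $c$. By~\eqref{eq:low2},
Theorem~\ref{thm:short} is therefore false at $x=\sqrt q$ if $C_0$ is replaced
by a sufficiently small constant.
\end{remark}

The remaining two theorems cover $x\ge q$.

\begin{theorem}\label{thm:long}
For $16\le q\le x$ and every nonprincipal character $\chi$ modulo $q$,
$$
M(x,\chi)\ll\sqrt x\,\exp\Big(\frac{C\sqrt{\log x}}{\log\log x}\Big)
\Big(\frac{C\log x}{\log q}\Big)^{\log q/(2\log\log q)}.
$$
\end{theorem}

\begin{theorem}\label{thm:average}
For $16\le q\le x$, put $\kappa=\log x/\log q$. Then
$$
\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\\chi\ne\chi_0}}|M(x,\chi)|
\ll\sqrt x\,(\log x)^{C\sqrt\kappa}\,e^{C\kappa}.
$$
\end{theorem}

For $\log q\le\sqrt{\log x}/\log\log x$, Theorem~\ref{thm:long} is slightly
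stronger than the analogue of~\eqref{eq:BFH}. Theorem~\ref{thm:average} lowers
the power of $\log x$ in the exponent from $\frac12$ to $1-\nu$ when
$\frac12<\nu<1$ in~\eqref{eq:regime}.

\section{Applications}

Recall that $\Psi(x,y)\gg x$ when $u=\log x/\log y$ is bounded, and that
$\Psi(x,y)=xu^{-u+o(u)}$ as $u\to\infty$ with $y\ge(\log x)^{1+\varepsilon}$;
see~\cite{CEP}.

\begin{corollary}\label{cor:range}
Let $q\to\infty$ through powerful numbers with a fixed core, let $x=x(q)\ge2$,
and put $U=\log x/\log\log q$.
\begin{itemize}
\item[$(i)$] We have $M_q^*(x)=o(x)$ if and only if $U\to\infty$.
\item[$(ii)$] If $U\to\infty$ and $x\le\sqrt q$, then
$xU^{-U-o(U)}\le M_q^*(x)\le xU^{-U/2+o(U)}$.
\item[$(iii)$] Under~\eqref{eq:regime} we have $M_q^*(x)\le x^{1/2+o(1)}$ if
$\nu\le1$, while for $\nu>1$,
$$
x^{\max\{1/2,\,1-1/\nu\}+o(1)}\le M_q^*(x)\le x^{1-1/(2\nu)+o(1)}.
$$
\end{itemize}
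\end{corollary}

\begin{proof}
Insert the estimates for $\Psi$ in Theorems~\ref{thm:short} and~\ref{thm:lower},
and note that the bound of Theorem~\ref{thm:long} is $x^{1/2+o(1)}$.
For the lower bound in $(ii)$ when $\log x>(\log q)^{1/2-\varepsilon}$, we have
$U^U\ge x^{1/2-2\varepsilon}$, so~\eqref{eq:low2} gives
$M_q^*(x)\gg xU^{-U/(1-4\varepsilon)}$. Now let $\varepsilon\to0$.
\end{proof}

The true range of cancellation is thus $\log q=x^{o(1)}$, and $\beta(\nu)$ can
be replaced by $1$ for every $\nu$. The upper bounds in this corollary, being
less precise than Theorem~\ref{thm:short}, are also accessible by earlier
methods under GRH.

\begin{remark}
One expects the lower bounds in $(ii)$ and $(iii)$ to be the truth, and we have
not been able to close the gap between $\log q$ and $\log^2q$. The analogous
gap for sums over primes cannot be closed in $\mathbb F_2[T]$, even for powerful
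moduli, as a classical example shows. Let $d=2^k+1$. For $f(0)\ne0$ put
$\chi(f)=(-1)^{\sum\theta^{-d}}$, the sum being over the roots of $f$. This is a
nonprincipal character modulo $T^{d+1}$, a modulus of norm $q=2^{d+1}$. If $f$ is
irreducible of degree $2k$, then $\theta^{-d}\in\mathbb F_{2^k}$, so $\chi(f)=1$.
There is no cancellation at all among the primes of norm $2^{2k}\asymp\log^2q$.
\end{remark}

Theorem~\ref{thm:average} improves the bounds of~\cite{BS,HS,Ye} for
progressions to large moduli.

\begin{corollary}
For $16\le q\le x$, $\gcd(a,q)=1$ and $\kappa=\log x/\log q$,
$$
\sum_{\substack{n\le x\\n\equiv a\bmod q}}\mu(n)
\ll\sqrt x\,(\log x)^{C\sqrt\kappa}\,e^{C\kappa}.
$$
In particular, the sum is at most $\sqrt x\,(\log x)^{O_\varepsilon(1)}$ for
$x^\varepsilon\le q\le x$.
\end{corollary}

\begin{proof}
By orthogonality and Theorem~\ref{thm:average}, only the principal character
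remains. By~\eqref{eq:BFH}, its contribution is
$$
\ll\frac{\sqrt x\,e^{C\sqrt{\log x}}}{\varphi(q)}\prod_{p\mid q}(1-p^{-1/2})^{-1}
\ll\sqrt x\exp\big(C\sqrt{\log x}-\tfrac12\log q\big)
\le\sqrt x\,e^{C^2\kappa/2}.\qedhere
$$
\end{proof}

\section{Outline of the proofs}

For Theorem~\ref{thm:short} we approximate $L(s,\chi)$ by a short Euler product,
following Littlewood and Selberg, and apply Perron's formula on the line through
the saddle point of Hildebrand and Tenenbaum~\cite{HT}. Done directly, this loses
an exponential factor in the approximation and logarithmic factors in the
integral. The first loss is repaid by cancellation among the primes in
$(y/2,y]$. The second is avoided because the Euler product can be near its
maximum on only one short interval of ordinates, an idea going back to Hal\'asz.
Very short sums are treated by extracting the largest prime factor.

Theorem~\ref{thm:lower} uses the resonance method~\cite{SoundRes}, which
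Hough~\cite{Hough} applied to character sums. We take a completely
multiplicative resonator in the style of~\cite{AMM} and twist it by the
Liouville function.

Theorems~\ref{thm:long} and~\ref{thm:average} are deduced from negative moments
of $L$-functions, as in~\cite{BF,BFH}. We bound $\log|1/L(s,\chi)|$ by
band-limited majorants, as in~\cite{GG,CC}, and choose the length of the
resulting prime sum according to the size of $1/L$, as in~\cite{Sound,SoundMom}.
Averaging over $\chi$ allows higher moments of the prime sum to be taken.

\section{Bounds on Dirichlet polynomials}

Let $r\ge1$ and $T\ge3$. We give the set of pairs $(\chi,t)$, with $\chi$ a
character modulo $r$ and $|t|\le T$, the measure
$$
\mathfrak m=\frac1{\varphi(r)T}\,(\text{counting}\times\text{Lebesgue}),
$$
whose total mass is $2$. The logarithms of the integers $n\le N$ in one class
modulo $r$ are spaced at least $r/N$ apart. Orthogonality and the mean value
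theorem for exponential polynomials therefore give
\begin{equation}\label{eq:moment}
\int\Big|\sum_{p\le Y}\frac{b_p\chi(p)}{p^{1/2+it}}\Big|^{2k}d\mathfrak m
\ll k!\Big(\sum_{p\le Y}\frac{|b_p|^2}p\Big)^k\qquad(Y^k\le2rT).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $V$ exceed a sufficiently large absolute constant $V_0$, and suppose that
$\lambda=\log(2rT)/V$ satisfies $\lambda\ge\log V$. Put $v_p=\log p/\lambda$, and
suppose that $|b_p|\le(1-v_p)(1+v_p\log V)$ for $p\le e^\lambda$. Then
\begin{equation}\label{eq:tail}
\mathfrak m\bigg\{\Big|\sum_{p\le e^\lambda}\frac{b_p\chi(p)}{p^{1/2+it}}\Big|>V\bigg\}
\le\Big(\frac C{V\log V}\Big)^V+\Big(\frac{C\log\lambda}V\Big)^{2V}.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\log V$. Let $B$ be the part of the sum with $v_p\le\frac12$. For integers
$0\le j<h/2$, let $B_j$ be the part with $v_p>\frac12$ and
$j/h\le1-v_p<(j+1)/h$. If the whole sum exceeds $V$ in modulus, then $|B|>V/2$,
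or $|B_j|>V/(4(j+1)^2)$ for some $j$.

For $B$ we have $\sum|b_p|^2/p\ll\log\lambda+h^2$. By~\eqref{eq:moment} with
$k=\lfloor2V\rfloor$, the first event has measure
$O(V(C(\log\lambda+h^2)/V)^{2V})$, which is acceptable.

In $B_j$ we have $|b_p|\le2(j+1)$, and $\sum1/p\ll1/h$ by Mertens' theorem, since
$\lambda\ge h$. We may take $k=\lfloor V(1+j/h)\rfloor$ in~\eqref{eq:moment},
because $(1-j/h)(1+j/h)\le1$. The $j$th event then has measure $O(\theta_j^k)$,
where $\theta_j=C(j+1)^6/(hV)$. As $1/(hV)\le\theta_j\le V^{-1/2}$, we have
$$
\theta_j^k\le hV\,\theta_j^V\,V^{-jV/(2h)}=hV(\theta_je^{-j/2})^V
\le\Big(\frac C{hV}\Big)^V.
$$
Summing over $j$ completes the proof.
\end{proof}

\section{Bounds on $L$-functions}

Write $s=\sigma+it$ and $\tau=|t|+3$. For a primitive nonprincipal character
$\chi$ modulo $q$, let $\rho$ run over all zeros of $L(s)=L(s,\chi)$, and let
$\frac12+i\gamma$ run over the nontrivial ones. Away from the zeros, the Hadamard
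product gives $(L'/L)'(s)=-\sum_\rho(s-\rho)^{-2}$ and
\begin{equation}\label{eq:had}
\Re\frac{L'}L(s)=\sum_\gamma\frac{\sigma-\frac12}{(\sigma-\frac12)^2+(t-\gamma)^2}
-\tfrac12\log q\tau+O(1)\qquad(\tfrac12\le\sigma\le2).
\end{equation}
Integrating $-(L'/L)(s+w)X^w/w^2$ and collecting residues gives the standard
formula
\begin{equation}\label{eq:explicit}
\sum_{n\le X}\frac{\Lambda(n)\chi(n)}{n^s}\log\frac Xn
=-\frac{L'}L(s)\log X-\Big(\frac{L'}L\Big)'(s)
-\sum_\rho\frac{X^{\rho-s}}{(\rho-s)^2}
\end{equation}
for $X>1$ and $\sigma\ge\frac12$. For any character $\chi$, put
$$
F_y(s)=\prod_{p\le y}(1-\chi(p)p^{-s}).
$$

\begin{lemma}\label{lem:euler}
Let $\chi$ be nonprincipal modulo $q$, let $\ell\ge\log q\tau$, and let
$y\ge\ell^2$ be sufficiently large. Put $\eta=(\ell^2/y)^{1/4}$. Then
\begin{alignat}{2}
\log\big(L(s,\chi)F_y(s)\big)&\ll y^{1-\sigma}/\log y\qquad&&
(\tfrac12+2/\log y\le\sigma\le2),\label{eq:euler1}\\
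\log\big(L(s,\chi)F_y(s)\big)&\ll\eta\,y^{1-\sigma}/\log y\qquad&&
(\tfrac34\le\sigma\le2).\label{eq:euler2}
\end{alignat}
\end{lemma}

\begin{proof}
Note that $y^{-1/4}\le\eta\le1$. Passing to the primitive character changes the
left side by $O(\ell y^{-\sigma})$. The powers $p^j>y$ of primes $p\le y$
contribute $O(y^{1/2-\sigma})$ to $\log F_y(s)$. Both errors are acceptable. So we
assume that $\chi$ is primitive, and we compare $\log L(s)$ with
$\sum_{n\le y}\Lambda(n)\chi(n)/(n^s\log n)$.

Let $0<h\le\frac12\log y$ and $X=ye^{-h}$. Subtracting~\eqref{eq:explicit} at $X$
from the same formula at $y$, we get for $z=\sigma'+it$ with $\sigma'\ge\sigma$:
\begin{equation}\label{eq:selberg}
-\frac{L'}L(z)=\sum_{n\le y}\frac{\Lambda(n)\chi(n)}{n^z}
\min\Big\{1,\frac{\log(y/n)}h\Big\}
+\frac1h\sum_\rho\frac{y^{\rho-z}-X^{\rho-z}}{(\rho-z)^2}.
\end{equation}
Put $H=\sum_\rho|s-\rho|^{-2}$. The last term is at most
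$(y^{1/2-\sigma'}+X^{1/2-\sigma'})H/h$ in modulus. Integration over
$\sigma'\ge\sigma$ gives
\begin{equation}\label{eq:compare}
\log L(s)-\sum_{n\le y}\frac{\Lambda(n)\chi(n)}{n^s\log n}
\ll\frac1{\log y}\bigg(\sum_{X<n\le y}\frac{\Lambda(n)}{n^\sigma}
+\frac Hh\,X^{1/2-\sigma}\bigg).
\end{equation}

For~\eqref{eq:euler2} take $h=\eta$. Then $H\ll\ell$, and the Brun--Titchmarsh
inequality bounds the sum on the right by $O(\eta y^{1-\sigma})$. Since
$\ell/\eta=\eta\sqrt y$, the claim follows.

For~\eqref{eq:euler1} take $h=1/(\sigma-\frac12)$, so that
$X^{1/2-\sigma}=ey^{1/2-\sigma}\le e^{-1}$. By~\eqref{eq:had}, and
by~\eqref{eq:selberg} with $z=s$,
$$
H/h\le|(L'/L)(s)|+O(\ell)\le(e^{-1}+e^{-2})H/h+O(\sqrt y\,).
$$
Thus $H/h\ll\sqrt y$. The sum on the right of~\eqref{eq:compare} is
$O(y^{1-\sigma})$ by Chebyshev's bound, since either $\sigma\le\frac34$ or
$y/X\le e^4$.
\end{proof}

\begin{lemma}\label{lem:near}
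Let $\chi$ be nonprincipal modulo $q$, and suppose that $\ell\ge\log q\tau$,
$1\le\lambda\le\ell$ and $0<\delta\le1/\lambda$. Put $A=\log(1/(\delta\lambda))$.
Then
$$
\log\frac1{|L(\frac12+\delta+it,\chi)|}
\le(A+C)\frac\ell\lambda
+\Re\sum_{p\le e^\lambda}\frac{\chi(p)\,w(\log p/\lambda)}{p^{1/2+it}}
+O\Big(A+\frac{A\sqrt\ell}\lambda+\log2\ell\Big),
$$
where the function $w$ depends only on $A$, and $|w(v)|\le37(1-v)(1+Av)$ on
$[0,1]$.
\end{lemma}

\begin{proof}
Suppose first that $\chi$ is primitive. Write $X=e^\lambda$,
$\xi_\gamma=\lambda(t-\gamma)$ and $\Phi(\xi)=2(1-\cos\xi)/\xi^2$. For a function
$g$ on $[0,1]$, put
$$
\langle g\rangle=\Re\sum_{2\le n\le X}
\frac{\Lambda(n)\chi(n)}{n^{1/2+it}\log n}\,(1-v)g(v),\qquad v=\frac{\log n}\lambda.
$$
Take real parts in~\eqref{eq:explicit} at $s=\frac12+it$, and use~\eqref{eq:had}
and the formula for $(L'/L)'$. This gives, for all $t$ by continuity,
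\begin{equation}\label{eq:fejer}
\sum_\gamma\Phi(\xi_\gamma)=\frac{\log q\tau+O(1)}\lambda-\langle2v\rangle.
\end{equation}
We have $\Phi(\xi)+\Phi(\xi+\pi)\ge4(|\xi|+\pi)^{-2}\ge\frac13(1+\xi^2)^{-1}$.
Applying~\eqref{eq:fejer} at $t$ and at $t+\pi/\lambda$, we obtain
\begin{equation}\label{eq:poisson}
N:=\sum_\gamma\frac1{1+\xi_\gamma^2}
\le\frac{6\ell+O(1)}\lambda-\langle6v(1+e^{-i\pi v})\rangle.
\end{equation}

Let $s_0=\frac12+1/\lambda+it$. Divide~\eqref{eq:explicit} by $\lambda$ and
integrate over $\sigma\ge\Re s_0$. The sum over the zeros contributes at most
$N/e+O(1)$, and $\lambda^{-1}\Re(L'/L)(s_0)\le N+O(1)$ by~\eqref{eq:had}. Hence
$$
-\log|L(s_0)|\le-\langle e^{-v}\rangle+2N+O(1).
$$
Next, integrating~\eqref{eq:had} gives
$$
\log|L(s_0)|-\log|L(\tfrac12+\delta+it)|\le\sum_\gamma g(\xi_\gamma)+O(1),
\qquad g(\xi)=\frac12\log\frac{1+\xi^2}{e^{-2A}+\xi^2}.
$$
Since $0\le g(\xi)\le\min\{A,1/(2\xi^2)\}$ and $0\le1-\Phi(\xi)\le\min\{1,\xi^2\}$,
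we have $g(\xi)\le A\Phi(\xi)+(1+\xi^2)^{-1}$. Combining these estimates
with~\eqref{eq:fejer} and~\eqref{eq:poisson}, we arrive at the weight
$$
w(v)=-(1-v)\big(e^{-v}+2Av+18v(1+e^{-i\pi v})\big).
$$
The prime powers $p^j$ with $j\ge2$ contribute $O(A+\log2\lambda)$. This proves
the primitive case.

Now let $\chi$ be induced by $\chi^*$, and put $w(v)=0$ for $v>1$. The inequality
for $\chi^*$ yields that for $\chi$ with the additional term
$$
\Re\sum_{p\mid q}\frac{\chi^*(p)}{p^{1/2+it}}
\big(w(\log p/\lambda)+p^{-\delta}\big)+O\Big(\sum_{p\mid q}\frac1p\Big).
$$
Here $w(\log p/\lambda)+p^{-\delta}\ll(A+1)\log p/\lambda$ and
$\sum_{p\mid q}p^{-1/2}\log p\ll\sqrt\ell$, so this term is acceptable.
\end{proof}

Estimating trivially, the prime sum in Lemma~\ref{lem:near} satisfies
\begin{equation}\label{eq:trivial}
\sum_{p\le e^\lambda}\frac{|w(\log p/\lambda)|}{\sqrt p}
\ll\frac{(A+1)e^{\lambda/2}}{\lambda^2}.
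\end{equation}

\section{Smooth numbers}

Put $u=\log x/\log y$ and $\zeta(\sigma,y)=\prod_{p\le y}(1-p^{-\sigma})^{-1}$.
Let $\alpha=\alpha(x,y)>0$ be the point at which $x^\sigma\zeta(\sigma,y)$ is
least. It is determined by $\sum_{p\le y}\log p/(p^\alpha-1)=\log x$, so it is
nondecreasing in $y$. We quote the following estimates, which hold uniformly for
$x\ge y\ge\max\{2,(\log x)^{3/2}\}$:
\begin{gather}
y^{1-\alpha}\asymp u\log2u,\qquad
\sum_{p\le y}\frac{\log^2p}{p^\alpha}\asymp u\log^2y,\label{eq:alpha}\\
\Psi(x,y)\asymp\frac{x^\alpha\zeta(\alpha,y)}{\sqrt u\log y},\label{eq:HT}\\
\Psi(x/d,y)\ll d^{-\alpha}\Psi(x,y)\qquad(d\ge1).\label{eq:BT}
\end{gather}
The first two lines are from~\cite{HT}, and the third is
from~\cite[Th\'eor\`eme~2.4]{BT}. In this range $u\log2u\ll\log x$.

Let $\varrho$ be the Dickman function, with $\varrho=1$ on $(-\infty,1]$.
By~\cite{Hil}, we have $\Psi(x,y)\asymp x\varrho(u)$ for $x\ge1$ and
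$u\le(\log y)^{1/3}$, and $-\varrho'(u)\ll\varrho(u)\log2u$ for $u>1$. Since
$\varrho(u-1)=-u\varrho'(u)$, it follows that
\begin{equation}\label{eq:dickman}
\varrho(w-1)\ll u\log2u\cdot\varrho(u)\,e^{C(u-w)\log2u}\qquad(w\le u,\ u\ge1).
\end{equation}

\begin{lemma}\label{lem:absorb}
For every $B>0$ there is $K=K(B)\ge1$ such that, for $x\ge y\ge\max\{2,\log^2x\}$,
$$
\Psi(x,y/K)\ll_B\Psi(x,y)\exp(-Bu\log2u/\log y).
$$
\end{lemma}

\begin{proof}
We may assume that $y$ is large in terms of $B$. Apply~\eqref{eq:HT} to $y$ and
to $y/2$. By the minimizing property of $\alpha(x,y/2)$, we have, with
$\alpha=\alpha(x,y)$,
$$
\frac{\Psi(x,y/2)}{\Psi(x,y)}\ll\frac{\zeta(\alpha,y/2)}{\zeta(\alpha,y)}
\le\exp\Big(-\sum_{y/2<p\le y}p^{-\alpha}\Big)\le\exp\Big(-\frac{cu\log2u}{\log y}\Big).
$$
Iterate this $\lceil B/c\rceil$ times.
\end{proof}

\section{Proof of Theorem~\ref{thm:short}}

We may assume that $x>y$. Put
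$$
\ell=3\log q,\qquad\eta=(\ell^2/y)^{1/4},\qquad
R=\sum_{\substack{n\le x\\P(n)>y}}\mu(n)\chi(n).
$$
By taking $C_0$ large we ensure that $y$ is large and $\eta$ is small. Note that
$\ell\ge\log q\tau$ for $|t|\le x$, and that $\log x\le\sqrt y$. We must show that
$R\ll\eta\Psi(x,y)$.

\medskip\noindent{\sc Case 1}: $u\le(\log y)^{1/3}$.
Extracting the largest prime factor gives
$$
R=-\sum_{m<x/y}\mu(m)\chi(m)\sum_{\max\{y,P(m)\}<p\le x/m}\chi(p).
$$
Group the terms according to $z<x/m\le2z$, where $z=2^jy<x$. The inner sum is
$O(z/\log z)$ trivially and $O(\ell\sqrt z\,)$ by~\eqref{eq:classical}. Taking the
geometric mean, it is
$$
\ll\eta z\,(z/y)^{-1/4}(\log y)^{-1/2}.
$$
It is empty unless $P(m)\le2z$. Put $w=\log x/\log2z$, so that
$u-w\le u\log(2z/y)/\log y$. By~\eqref{eq:dickman}, the number of relevant $m$ is
at most
$$
\Psi(x/z,2z)\ll\frac xz\,\varrho(w-1)\ll\frac xz\,\varrho(u)\,(z/y)^{1/8}\,u\log2u.
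$$
Since $u\log2u\ll(\log y)^{1/2}$, summing over $z$ gives
$R\ll\eta x\varrho(u)\ll\eta\Psi(x,y)$.

\medskip
From now on $u>(\log y)^{1/3}$. Let $\alpha=\alpha(x,y)$, so that $\alpha<1$
by~\eqref{eq:alpha}, and put
$$
E=\frac{y^{1-\alpha}}{\log y}\asymp\frac{u\log2u}{\log y}\ll u.
$$
Let $Y=K\ell^2$, where $K$ is a large absolute constant and $C_0$ is large in
terms of $K$. By~\eqref{eq:alpha} we have
$Y^{1-\alpha(x,Y)}\ll\log x\le\sqrt{Y/K}$. Hence
\begin{equation}\label{eq:position}
\alpha\ge\alpha(x,Y)\ge\tfrac12+2/\log Y\ge\tfrac12+2/\log y.
\end{equation}

The Dirichlet series of the summands of $R$ is $G(s)=1/L(s,\chi)-F_y(s)$.
By~\eqref{eq:euler1},
$$
G(s)\ll\zeta(\alpha,y)e^{O(E)}\ll\zeta(\alpha,y)x^{1/10}
\qquad(\alpha\le\sigma\le2,\ |t|\le x).
$$
Apply Perron's formula on $\sigma=1+1/\log x$, truncated at height $x$, and move
to $\sigma=\alpha$. The truncation error and the horizontal segments contribute
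$O(\zeta(\alpha,y)x^{1/10})$. This is $O(\eta\Psi(x,y))$ by~\eqref{eq:HT}, since
$\alpha>\frac12$ and $\eta\ge x^{-1/4}$. By~\eqref{eq:HT} again, it remains to
prove that
\begin{equation}\label{eq:goal}
\int_{-x}^x\frac{|G(\alpha+it)|}{1+|t|}\,dt\ll\frac{\eta\,\zeta(\alpha,y)}{\sqrt u\log y}.
\end{equation}

Define
$$
D(t)=\sum_{p\le y}\frac{1+\Re\chi(p)p^{-it}}{p^\alpha}.
$$
Comparing the Euler factors one at a time gives
$|F_y(\alpha+it)|\le\zeta(\alpha,y)e^{-D(t)}$. Applying~\eqref{eq:euler2} at
$s=1+it$ with $y$ and with $y/2$, we find that
$$
\sum_{y/2<p\le y}\chi(p)p^{-1-it}\ll\eta/\log y.
$$
As $\eta$ is small and all terms of $D(t)$ are nonnegative, it follows that
\begin{equation}\label{eq:DE}
D(t)\ge(y/2)^{1-\alpha}\sum_{y/2<p\le y}\frac{1+\Re\chi(p)p^{-it}}p\gg E
\qquad(|t|\le x).
\end{equation}

\medskip\noindent{\sc Case 2}: $\alpha<\frac34$.
Here $E\ge y^{1/4}/\log y$ and $\log\zeta(\alpha,y)\gg E$. In view
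of~\eqref{eq:position} we may use~\eqref{eq:euler1} with $Y$ in place of $y$.
Estimating $F_Y$ trivially, we get
$$
\log|1/L(\alpha+it,\chi)|\ll Y^{1-\alpha}/\log Y\le(Y/y)^{1/5}E.
$$
Since $Y/y$ is small, $|1/L(\alpha+it,\chi)|\le\zeta(\alpha,y)^{1/2}$. Together
with~\eqref{eq:DE}, this gives $G(\alpha+it)\ll\zeta(\alpha,y)e^{-cE}$. The factor
$e^{-cE}$ is smaller than any power of $y$, and~\eqref{eq:goal} follows.

\medskip\noindent{\sc Case 3}: $\alpha\ge\frac34$.
By~\eqref{eq:euler2} and~\eqref{eq:DE}, and because $\eta$ is small,
$$
G(\alpha+it)\ll\eta Ee^{C\eta E}\zeta(\alpha,y)e^{-D(t)}
\ll\eta\,\zeta(\alpha,y)e^{-D(t)/2}.
$$
So it suffices to show that
\begin{equation}\label{eq:J}
\int_{-x}^x\frac{e^{-D(t)/2}}{1+|t|}\,dt\ll\frac1{\sqrt u\log y}.
\end{equation}
As $\log y<u^3$ and $\log x<u^4$, the points at which $D(t)\gg\sqrt u$ make an
acceptable contribution. If $u\ge\log^2y$, then by~\eqref{eq:DE} these are all
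the points.

Suppose that $u<\log^2y$, and let $D$ attain its minimum on $[-x,x]$ at $t_0$.
The inequality $1-\Re a\bar b\le2(1-\Re a)+2(1-\Re b)$ holds for $|a|=|b|=1$.
Using it with $a=-\chi(p)p^{-it}$ and $b=-\chi(p)p^{-it_0}$, and noting that the
terms with $\chi(p)=0$ cause no difficulty, we get
$$
4D(t)\ge2D(t)+2D(t_0)\ge\sum_{p\le y}\frac{1-\cos(v\log p)}{p^\alpha},
\qquad v=t-t_0.
$$
For $|v|\le1/\log y$ the right side is $\gg v^2u\log^2y$ by~\eqref{eq:alpha}.
These points contribute $O(1/(\sqrt u\log y))$ to~\eqref{eq:J}.

For $1/\log y<|v|\le2x$ we use the standard consequence of the Riemann hypothesis
$$
\sum_{n\le z}\Lambda(n)n^{-iv}=\frac{z^{1-iv}}{1-iv}
+O\big(\sqrt z\log^2(z(|v|+2))\big).
$$
Since $\log x<\log^3y$, partial summation gives
$$
\sum_{\sqrt y<p\le y}\frac{1-\cos(v\log p)}p
=\int_{1/2}^1\frac{1-\cos(\theta v\log y)}\theta\,d\theta+O(y^{-1/5})\gg1.
$$
Hence $D(t)\gg y^{(1-\alpha)/2}\gg\sqrt u$ at these points. This
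proves~\eqref{eq:J}, and with it the theorem for $\mu$.

If $\mu$ is replaced by $1$, then in Case~1 the inner sum also admits $p=P(m)$.
In the other cases we take $G=L-1/F_y$ and replace $\chi(p)$ by $-\chi(p)$ in
$D(t)$. Then $|1/F_y(\alpha+it)|\le\zeta(\alpha,y)e^{-D(t)}$, and every estimate
above is unchanged.\qed

\section{Proof of Theorem~\ref{thm:lower}}

In this section constants may depend on $\fq$ and $\varepsilon$. Let $\mathbb E$
denote the average over the primitive characters modulo $q$, which exist because
$q$ is powerful. For $\gcd(ab,q)=1$, the sum of $\chi(a)\overline\chi(b)$ over
these characters is
$$
\sum_{d\mid\gcd(q,a-b)}\mu(q/d)\varphi(d),
$$
and this vanishes unless $q/\fq$ divides $a-b$. Hence
\begin{equation}\label{eq:orth}
\mathbb E\,\chi(a)\overline\chi(b)=\mathbf 1_{a=b}\qquad(a,b<q/\fq,\ \gcd(ab,q)=1).
\end{equation}
For $x\le\sqrt q$ it follows that $\mathbb E|M(x,\chi)|^2\gg x$, which
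gives~\eqref{eq:low2}.

Now let $\log x\le(\log q)^{1/2-\varepsilon}$, and put $y=c_1\log q$ with $c_1$
small. Define a completely multiplicative function $f$ by
$$
f(p)=1-\tfrac12\sqrt{p/y}\qquad(p\le y,\ p\nmid q),
$$
and $f(p)=0$ otherwise. Then
$$
\frac{\sum_mf(m)^2\log m}{\sum_mf(m)^2}=\sum_p\frac{f(p)^2\log p}{1-f(p)^2}
\le2\sqrt y\sum_{p\le y}\frac{\log p}{\sqrt p}\le\tfrac18\log q.
$$
So the terms with $m\le q^{1/4}$ carry at least half of $\sum_mf(m)^2$. Put
$$
Z(\chi)=\sum_{m\le\sqrt q}(-1)^{\Omega(m)}f(m)\chi(m).
$$
Since $x\le q^{1/4}$ and $q^{3/4}<q/\fq$, we get from~\eqref{eq:orth} that
$\mathbb E|Z(\chi)|^2\le\sum_mf(m)^2$ and
$$
\mathbb E\,M(x,\chi)|Z(\chi)|^2=\sum_{n\le x}\mu^2(n)f(n)\sum_{m\le\sqrt q/n}f(m)^2.
$$
Let $\cS$ be the set of squarefree $y$-smooth $n\le x$ that are coprime to $q$.
For $n\in\cS$ we have $-\log f(n)\le\sum_{p\mid n}\sqrt{p/y}$. By Jensen's
inequality,
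\begin{equation}\label{eq:jensen}
M_q^*(x)\ge\frac12\sum_{n\in\cS}f(n)
\ge\frac{|\cS|}2\exp\Big(-\frac1{|\cS|}\sum_{p\le y}\sqrt{p/y}\;\Psi(x/p,y)\Big).
\end{equation}
If $x\le y$, then $|\cS|\gg x$ and the exponent is $O(1)$, so $M_q^*(x)\gg x$.

Let $x>y$. By~\eqref{eq:alpha} we have
$y^{1-\alpha}\ll\log x\ll y^{1/2-\varepsilon}$, so
$\alpha\ge\frac12+\frac\varepsilon2$. Every $y$-smooth $n\le x$ has the form
$d_1d_2^2n'$ with $d_1\mid\fq$ and $n'\in\cS$. By~\eqref{eq:BT}, those with
$d_2>D$ number $O(D^{-\varepsilon}\Psi(x,y))$. Taking $D$ to be a large constant,
we deduce that $|\cS|\gg\Psi(x,y)$. By~\eqref{eq:BT} and~\eqref{eq:alpha}, the
exponent in~\eqref{eq:jensen} is therefore
$$
\ll y^{-1/2}\sum_{p\le y}p^{1/2-\alpha}\ll\frac{y^{1-\alpha}}{\log y}
\ll\frac{u\log2u}{\log y}.
$$
Lemma~\ref{lem:absorb} now gives~\eqref{eq:low1}.\qed

\section{Proof of Theorems~\ref{thm:long} and~\ref{thm:average}}

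We may assume that $x$ is large. Put $\cL=\log\log x$, and let
$1/\log x\le\delta\le1/(3\cL)$. We first show that, for nonprincipal $\chi$
modulo $q\le x$,
\begin{equation}\label{eq:perron}
M(x,\chi)\ll\sqrt x+x^{1/2+\delta}\sum_T\frac1T\int_{-T}^T
\frac{dt}{|L(\frac12+\delta+it,\chi)|},
\end{equation}
where $T$ runs over the numbers $2^{-j}x^2\ge3$ with $j\ge0$.

Apply Perron's formula at height $x^2$ and move to $\sigma=\frac12+\delta$. Only
the horizontal segments need comment. On them, put $\ell=\log(2qx^2)$. For
$\sigma\ge\frac12+1/\log\ell$, the bound~\eqref{eq:euler1} with $y=\ell^2$ gives
$|1/L|\le x^{o(1)}$. For smaller $\sigma$, use Lemma~\ref{lem:near}
and~\eqref{eq:trivial} with $\lambda=\min\{2\log\ell,(\sigma-\frac12)^{-1}\}$.
Then $A\le\cL$, and $A=0$ unless $\lambda=2\log\ell$, so $|1/L|\le x^{3/2+o(1)}$.
The segments thus contribute at most $x^{o(1)}$, which proves~\eqref{eq:perron}.

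We treat two situations together. In the first, $r=1$ and $\cX$ consists of one
nonprincipal character modulo $q$. In the second, $r=q$ and $\cX$ consists of all
of them. Put $\ell=\log(2qT)$ and
$$
I(T)=\frac1{\varphi(r)T}\sum_{\chi\in\cX}\int_{-T}^T
\frac{dt}{|L(\frac12+\delta+it,\chi)|}.
$$
Given $\lambda$, write $A=\log(1/(\delta\lambda))$ and $V=\log(2rT)/\lambda$. Let
$\Pi(\lambda)$ be the right side of~\eqref{eq:tail} if $V>V_0$ and $A\le4\log V$,
and let $\Pi(\lambda)=2$ otherwise.

\begin{lemma}\label{lem:negative}
If $\ell\ge(\log x)^{1/3}$, then
$$
I(T)\le(\log x)^C\bigg(e^{C\delta\ell}
+\sup_\lambda\Big(\frac C{\delta\lambda}\Big)^{\ell/\lambda}
\min\{2,\Pi(\lambda)\}\bigg),
$$
where the supremum is over $2\log\ell\le\lambda\le\min\{\ell,1/\delta\}$.
\end{lemma}

\begin{proof}
For such $\lambda$ we have $0\le A\le\cL\le\sqrt\ell$ and $\lambda\ge\log V$. Put
$m=\ell/\lambda$, so that $V\le m$, and define
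$$
W(m)=m\log\frac m{\delta\ell}+C_1(m+\cL)=(A+C_1)m+C_1\cL,
$$
where $C_1$ is a large constant. Let $g=\log|1/L(\frac12+\delta+it,\chi)|$.
By Lemma~\ref{lem:near}, we have $g\le W(m)$ unless the prime sum there exceeds
$148V$ in modulus. By Lemma~\ref{lem:tail}, this happens on a set of measure at
most $\Pi(\lambda)$. (When $r=1$, the values $\chi(p)$ are absorbed in the
coefficients $b_p$.) At $m^*=\ell/(2\log\ell)$ the prime sum is $O(m^*)$
by~\eqref{eq:trivial}, so $g\le W(m^*)$ everywhere.

Let $m$ descend from $m^*$ in steps of $1$, and stop at the last value $m_*$ that
is at least $\max\{1,\delta\ell\}$. Then $W(m_*)\ll\delta\ell+\cL$, and
$W(m+1)\le W(m)+O(\cL)$ at each step. At every point, either $g\le W(m_*)$, or
$W(m)<g\le W(m+1)$ for one of these $O(\log x)$ values of $m$. Integrating $e^g$
over each of these sets gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
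Take $r=1$ and
$$
m_0=\frac{\sqrt{\log x}}{\cL},\qquad m_q=\frac{\log q}{2\log\log q},\qquad
\delta=\frac{m_0+m_q}{2\log x}.
$$
This $\delta$ is admissible, since $m_q\le\log x/(2\cL)$. The factors $x^\delta$
and $e^{C\delta\ell}$ are $e^{O(m_0+m_q)}$, which is acceptable.
If $\ell<(\log x)^{1/3}$, then Lemma~\ref{lem:near} with $\lambda=1$ gives
$I(T)\le e^{O(\cL\ell)}\le e^{O(m_0)}$.

Otherwise we use Lemma~\ref{lem:negative}. There $\lambda\ge2\cL/3$, and so
$$
\frac1{\delta\lambda}\le\min\Big\{\frac{6\log x}{\log q},\ 3m_0\cL\Big\},\qquad
\frac\ell\lambda=\frac{\log q}\lambda+V\le m_q+V.
$$
It follows that
$$
\Big(\frac C{\delta\lambda}\Big)^{\ell/\lambda}
\le\Big(\frac{C\log x}{\log q}\Big)^{m_q}(Cm_0\cL)^V.
$$
If $V\le(\log x)^{1/4}$, the last factor is $e^{O(m_0)}$. If $V>(\log x)^{1/4}$,
then $A\le\cL\le4\log V$ and $\Pi(\lambda)\le(C/(V\cL))^V$. In that case
$$
(Cm_0\cL)^V\,\Pi(\lambda)\le(Cm_0/V)^V\le e^{O(m_0)}.
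$$
The theorem follows from~\eqref{eq:perron}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
If $\log q\le\sqrt{\log x}$, then Theorem~\ref{thm:long} bounds every term by
$\sqrt x\,e^{O(\sqrt{\log x})}$, which suffices since $\kappa\ge\sqrt{\log x}$.
So assume that $\log q>\sqrt{\log x}$. Take $r=q$ and
$$
b=1+\frac{\cL}{\sqrt\kappa},\qquad
\delta=\frac b{\log q}=\frac{\kappa+\sqrt\kappa\,\cL}{\log x}.
$$
This $\delta$ is admissible, and the factors $x^\delta$ and $e^{C\delta\ell}$ are
acceptable. In Lemma~\ref{lem:negative} we now have $\ell/\lambda=V$ and
$1/(\delta\lambda)\le V/b$. In particular $A\le\log V$. The values $V\le V_0$
contribute $O(1)$ to the supremum. For $V>V_0$,
$$
\Big(\frac C{\delta\lambda}\Big)^V\Pi(\lambda)
\le\Big(\frac C{\log V}\Big)^V+\Big(\frac{C\cL^2}{bV}\Big)^V
\ll e^{C\cL^2/b}\le(\log x)^{C\sqrt\kappa}.
$$
Averaging~\eqref{eq:perron} over $\chi$ completes the proof.
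\end{proof}

\end{document}
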